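\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title[Expansions for conditioned random walks: a short proof]
{A short proof of the asymptotic expansions for random walks
conditioned to stay positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the probability that a centred integer-valued random walk goes
from $x$ to $y$ in $n$ steps while staying positive. Assuming finitely many
moments, Tarasov recently obtained three asymptotic expansions for it, which
correspond to different positions of $x$ and $y$ on the scale $\sqrt n$.
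We give a short self-contained proof of all three, with the same or smaller
remainders. They are read off from one integral, in which the variables $x$
and $y$ are separated.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,X_2,\ldots$ be independent copies of an integer-valued random
variable whose maximal span is $1$, and suppose that $\E X_1=0$ and
$\sigma^2:=\E X_1^2\in(0,\infty)$. Put $S_0=0$ and $S_n=X_1+\dots+X_n$.
For integers $x,y\ge1$ we write
\[
    \tau_x:=\inf\{n\ge1:x+S_n\le0\},\qquad
    p_n(x,y):=\pr(x+S_n=y,\tau_x>n).
\]

The leading order of such local probabilities is well understood. We refer to
Caravenna~\cite{Caravenna} and Vatutin and Wachtel~\cite{VW} for walks started
at the origin, to Uchiyama~\cite{Uchiyama} and Doney~\cite{Doney} for other
starting points, and to Grama and Xiao~\cite{GX} for an approximation which is
uniform in the endpoints. Higher-order terms for the maximum of a walk go back
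to Borovkov~\cite{Borovkov}, who assumed exponential moments, and to
Nagaev~\cite{Nagaev}. Under finitely many moments, Denisov, Tarasov and
Wachtel~\cite{DTW1,DTW2} expanded the local probabilities of a walk started at
the origin, and Tarasov~\cite{Tarasov} then found three expansions of
$p_n(x,y)$ for general $x$ and $y$.

The proofs in \cite{Tarasov} form a chain. The first expansion is deduced from
the results of \cite{DTW1}. The second uses the first, together with the
analysis of convolution sums in \cite{DTW2}, and the third uses the second.
In the last two steps an additional argument is needed to show that the
coefficients are polynomials.

Our aim is to replace the whole chain by one direct argument. We use no result
of \cite{DTW1,DTW2,Tarasov} and no limit theorem for conditioned walks.
From fluctuation theory we take the Spitzer--Baxter identity and, to identify
the leading coefficients, the duality lemma and Wald's identity.

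\subsection{Navigation of the paper}
Section~\ref{sec:results} states the theorems and explains the idea.
In Section~\ref{sec:factors} we approximate the Wiener--Hopf factors, and in
Section~\ref{sec:integral} we turn this approximation into an integral formula
for $p_n(x,y)$. The theorems are derived from it, independently of each other,
in Sections~\ref{sec:p1}--\ref{sec:p3}.

\section{Main results}\label{sec:results}

All remainders in this section are uniform in $x,y\ge1$ and $n\ge2$.
Let $V(x):=-\E S_{\tau_x}$, and let $V^*$ be the same function for the walk
$-S_n$. We begin with the expansion which is informative when both endpoints
are small compared with $\sqrt n$.

\begin{theorem}\label{thm:1}
Let $\E|X_1|^{r+3}<\infty$ for an integer $r\ge0$. There are functions $U_j$
with $|U_j(x,y)|\le Cxy(x+y)^{2j-2}$ such that
\[
    p_n(x,y)=\sum_{j=1}^{\lfloor (r+2)/2\rfloor}\frac{U_j(x,y)}{n^{j+1/2}}
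    +O\left(\frac{xy(x+y)^{r+1}\log n}{n^{(r+4)/2}}\right).
\]
The first of them is $U_1(x,y)=2V(x)V^*(y)/(\sigma^3\sqrt{2\pi})$.
\end{theorem}

As $xy\le\min(x,y)(x+y)$, this contains \cite[Theorem~1]{Tarasov}, where the
logarithm is raised to the power $\lfloor(r+2)/2\rfloor$.
In the second expansion, $y$ should be thought of as having order $\sqrt n$.

\begin{theorem}\label{thm:2}
Let $\E|X_1|^{r+3}<\infty$ for an integer $r\ge0$. There are functions
$P_\nu(t,x)$, polynomial in $t$, such that
\[
    p_n(x,y)=e^{-\frac{y^2}{2\sigma^2n}}
    \sum_{\nu=2}^{r+2}\frac{P_\nu\bigl(\frac{y}{\sigma\sqrt n},x\bigr)}{n^{\nu/2}}
    +O\left(\frac{x^{r+2}\log n}{n\min(\sqrt n,y)^{r+1}}\right).
\]
Only powers $t^l$ with $l\le3\nu-5$ and $l\equiv\nu+1\pmod2$ occur in $P_\nu$.
Furthermore,
\[
    P_2(t,x)=\frac{2V(x)}{\sigma^2\sqrt{2\pi}}\,t,\qquad
    |P_\nu(t,x)|\le C(1+|t|)^{3\nu-5}x^{\nu-1}.
\]
\end{theorem}

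Since $n\ge\min(\sqrt n,y)^2$, this contains \cite[Theorem~2]{Tarasov}. The
$o$-term of that theorem is not needed, and one logarithm suffices.
The last expansion is meant for two endpoints of order $\sqrt n$.

\begin{theorem}\label{thm:3}
Let $\E|X_1|^{r+3}<\infty$ for an integer $r\ge0$. There are polynomials
$q_\nu$ and $B_\nu$, with $q_1\equiv B_1\equiv1/(\sigma\sqrt{2\pi})$, such that
\begin{multline*}
    p_n(x,y)=e^{-\frac{(y-x)^2}{2\sigma^2n}}
    \sum_{\nu=1}^{r+1}\frac{q_\nu\bigl(\frac{y-x}{\sigma\sqrt n}\bigr)}{n^{\nu/2}}
    -e^{-\frac{(x+y)^2}{2\sigma^2n}}
    \sum_{\nu=1}^{r+1}
    \frac{B_\nu\bigl(\frac{x}{\sigma\sqrt n},\frac{y}{\sigma\sqrt n}\bigr)}{n^{\nu/2}}\\
    +O\left(\frac{\log n}{\sqrt n\,\min(\sqrt n,x,y)^{r+1}}\right).
\end{multline*}
\end{theorem}

In \cite[Theorem~3]{Tarasov} one has $r\ge1$, and the remainder is
$o(n/M^{r+3})$ with $M=\min(\sqrt n,x,y)$. Ours is at most a constant times
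$(n^{-1/2}\log n)\cdot n/M^{r+3}$.

\subsection{About the method}
Suppose for a moment that $X_1\le1$, and let $\alpha(s)$ be the generating
function of the hitting time of $1$. Kemperman's formula~\cite{Kemperman}
states that
\begin{equation}\label{eq:kemperman}
    \frac{\pr(S_n=z)}{n}=[s^n]\frac{\alpha(s)^z}{z},\qquad z\ge1.
\end{equation}
The series in the Spitzer--Baxter identity then sums to a logarithm, and the
Wiener--Hopf factor is a geometric series. Our main observation is that
\eqref{eq:kemperman} holds approximately for \emph{every} walk with $r+3$
moments, on both half-lines, with functions $\alpha_\pm$ built from these
moments. The error is bounded by a summable weight which is stable under
convolution in space and time. Hence $p_n(x,y)$ is the convolution of an
explicit kernel with two well-localised ones. The explicit kernel obeys a
reflection principle, and we arrive at an analogue of the Brownian formula
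$\frac2\pi\int_0^\infty\sin(x\xi)\sin(y\xi)e^{-n\sigma^2\xi^2/2}\,d\xi$.
Each of the two ``sines'' can be approximated by a polynomial when its endpoint
is small, and by a difference of two exponentials when its endpoint is large.
The three theorems are the three ways of combining these approximations.

Several ingredients are borrowed. Isolating a zero of a Wiener--Hopf factor and
applying Laplace's method is Borovkov's approach~\cite{Borovkov}. Without
exponential moments there need not be such a zero, and $\alpha_\pm$ are our
substitutes for it. Subtracting an explicit part from Spitzer's series and
exponentiating the rest in a weighted algebra is done in \cite{DTW1} for the
time variable; for algebras of this kind see also \cite{CNW}. The splitting at
the minimum is classical and is used in \cite{Tarasov} as well. The contour in
\eqref{eq:contour} is of the type used in singularity analysis~\cite{FO}, and
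the first step in the proof of Lemma~\ref{lem:kemperman} follows the usual
proof of a non-uniform local limit theorem~\cite[Chapter~VII]{Petrov}.

\section{Preliminary estimates for the Wiener--Hopf factors}\label{sec:factors}

From now on $m:=r+3$, $\E|X_1|^m<\infty$ and $\kappa:=\sqrt2/\sigma$.
The positive constants $C,c$ may change from line to line.
Define, with sums over $n,z\ge0$,
\begin{align*}
    G_+(s,w)&:=\sum\pr(S_n=z;\ S_1,\ldots,S_n\ge0)\,s^nw^z,\\
    G_-(s,w)&:=\sum\pr(S_n=-z;\ S_1,\ldots,S_n<0)\,s^nw^z.
\end{align*}
The Spitzer--Baxter identity \cite[Section~XVIII.3]{Feller} says that, for
$|s|<1$ and $|w|\le1$,
\begin{equation}\label{eq:SB}
    G_+=\exp\sum_{n\ge1,\,z\ge0}\frac{\pr(S_n=z)}{n}s^nw^z,\qquad
    G_-=\exp\sum_{n\ge1,\,z\ge1}\frac{\pr(S_n=-z)}{n}s^nw^z.
\end{equation}
Cut a positive path from $x$ to $y$ at the first visit to its minimum $z\ge1$,
and reverse the order of the increments in the first piece. The two pieces are
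counted by $G_-$ and $G_+$ and have heights $x-z$ and $y-z$. Thus
\begin{equation}\label{eq:minimum}
    \sum_{n\ge0}\sum_{x,y\ge1}p_n(x,y)\,s^nw_1^{x-1}w_2^{y-1}
    =\frac{G_-(s,w_1)\,G_+(s,w_2)}{1-w_1w_2}.
\end{equation}

We shall work with the variable $\lambda=\sqrt{1-s}$. The first lemma provides
an approximate solution $\theta$ of the equation $s\,\E e^{\theta X_1}=1$.
Put $\Phi(\theta):=\sum_{j<m}\theta^j\,\E X_1^j/j!$.

\begin{lemma}\label{lem:root}
There is an entire function $\theta(\lambda)=\kappa\lambda+O(\lambda^2)$ with
real Taylor coefficients such that
$\Phi(\theta(\lambda))=(1-\lambda^2)^{-1}+O(\lambda^m)$ as $\lambda\to0$, and
\[
    |\theta(\lambda)-\kappa\lambda|\le\kappa|\lambda|/2
    \qquad\text{whenever }|1-\lambda^2|\le1.
\]
\end{lemma}

\begin{proof}
At $\lambda=0$ the equation $(\Phi(\lambda g)-1)/\lambda^2=(1-\lambda^2)^{-1}$
becomes $\sigma^2g^2/2=1$. By the implicit function theorem it has a real
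analytic solution $g(\lambda)$ with $g(0)=\kappa$. Let
$\kappa\lambda+\lambda^2T(\lambda)$ be the Taylor polynomial of degree $m$ of
$\lambda g(\lambda)$, and set
\[
    \theta(\lambda):=\kappa\lambda
    +\lambda^2T(\lambda)\bigl(1-(1-e^{-L\lambda^2})^m\bigr).
\]
The last factor is $1+O(\lambda^{2m})$, so the first requirement holds for
every $L>0$. If $|1-\lambda^2|\le1$, then $|\lambda|\le\sqrt2$ and
$\Re\lambda^2\ge|\lambda|^4/2$. Therefore
\[
    |\theta(\lambda)-\kappa\lambda|\le C|\lambda|^2e^{-L|\lambda|^4/2}
    \le CL^{-1/4}|\lambda|
\]
with $C$ independent of $L$. It remains to take $L$ large.
\end{proof}

Fix such a function $\theta$ and put
\[
    \alpha_+(\lambda):=e^{-\theta(\lambda)},\qquad
    \alpha_-(\lambda):=e^{\theta(-\lambda)},\qquad\text{so that}\quad
    \alpha_\pm(-\lambda)=1/\alpha_\mp(\lambda).
\]
For $|s|\le1$ the principal root $\lambda=\sqrt{1-s}$ satisfies
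$\Re\lambda\ge|\lambda|/\sqrt2$. As $1/\sqrt2-1/2>1/5$, the lemma gives
\begin{equation}\label{eq:alphabound}
    |\alpha_\pm(\lambda)|\le e^{-\kappa|\lambda|/5},\qquad |s|\le1.
\end{equation}
We also fix a small $\delta>0$ and, after that, a small $\eps>0$. Only finitely
many smallness conditions will be imposed on them, and these depend only on
$\theta$. Let $I$ be the segment from $-i\delta$ to $i\delta$.

For an entire function $F(\lambda)$, we write $[s^n]F$ for the $n$th Taylor
coefficient of $F(\sqrt{1-s})$. Substitute $s=1-\lambda^2$ in Cauchy's formula
and deform the contour around $\lambda=1$ into the boundary of the half-disc
$\{|\lambda|\le2,\ \Re\lambda\ge0\}$. On this boundary
$|1-\lambda^2|\ge1+\delta^2$ outside $I$. Hence
\begin{equation}\label{eq:contour}
    [s^n]F=\frac1{2\pi i}\int_I\frac{2\lambda F(\lambda)\,d\lambda}{(1-\lambda^2)^{n+1}}
    +O\Bigl((1+\delta^2)^{-n}\max_{|\lambda|\le2}|F(\lambda)|\Bigr).
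\end{equation}

Errors will be measured by the weight
\[
    W(k,z):=\frac{1}{\sqrt{k+1}\,\rho(k,z)^m},\qquad
    \rho(k,z):=1+\sqrt k+|z|,\qquad k\ge0,\ z\in\Z.
\]
Directly from the definition,
\begin{gather}
    W(k,z)\le(k+1)^{-(r+4)/2},\qquad \sum_zW(k,z)\le C(k+1)^{-3/2},
    \label{eq:W1}\\
    \sum_{k,z:\ R\le\rho(k,z)<2R}W(k,z)\le CR^{-r-1},\qquad R>0.
    \label{eq:W2}
\end{gather}
In particular, $W$ is summable. We can now state the approximate form of
\eqref{eq:kemperman}. Put $F_0:=-\theta$ and $F_{\pm z}:=\alpha_\pm^z/z$ for
$z\ge1$, and let
\[
    d(n,z):=\frac{\pr(S_n=z)}{n}-[s^n]F_z,\qquad n\ge0,\ z\in\Z,
\]
where the fraction is read as $0$ for $n=0$.

\begin{lemma}\label{lem:kemperman}
We have $|d(n,z)|\le CW(n,z)$ and $|[s^n]F_z|\le C\rho(n,z)^{-3}$.
\end{lemma}

\begin{proof}
Replacing $X_1$ by $-X_1$ and $\theta(\lambda)$ by $-\theta(-\lambda)$ preserves
the conclusions of Lemma~\ref{lem:root} and interchanges $\alpha_+$ and
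$\alpha_-$. So we may assume that $z\ge0$.

\emph{Step 1: Fourier estimates.} Let $n\ge1$ and $\varphi(t):=\E e^{itX_1}$.
Define an analytic function $\psi$ near $t=0$ by
\[
    \psi(t):=(1-\lambda^2)^{-1},\qquad\text{where }\theta(\lambda)=it.
\]
By Lemma~\ref{lem:root}, $\psi(t)=\Phi(it)+O(t^m)$, so $\psi$ and $\varphi$ have
the same derivatives of order less than $m$ at zero. Multiply $\psi$ by a smooth
function with values in $[0,1]$ which equals $1$ for $|t|\le\kappa\delta$ and
$0$ for $|t|\ge2\kappa\delta$. Call the product $\psi_0$, and put
\[
    g_n(z):=\frac1{2\pi}\int_{-\pi}^{\pi}\psi_0(t)^ne^{-izt}\,dt.
\]
Since the span is $1$ and $\delta$ is small, on $[-\pi,\pi]$ we have
\[
    |\varphi|,|\psi_0|\le e^{-ct^2},\qquad |\varphi'|,|\psi_0'|\le C|t|,\qquad
    |(\varphi-\psi_0)^{(j)}|\le C|t|^{m-j}\quad(j\le m).
\]
Let $\Pi$ be a product of $n$ or $n-1$ factors, each equal to $\varphi$ or
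$\psi_0$. Then
\begin{equation}\label{eq:product}
    |\Pi^{(j)}(t)|\le Cn^{j/2}e^{-cnt^2}
\end{equation}
for $j\le m$, and for $j\le2m$ if all factors equal $\psi_0$. Indeed, consider
the terms of Leibniz' formula in which $k$ factors are differentiated once and
$l$ factors more than once. There are $O(n^{k+l})$ of them, each is
$O(|t|^ke^{-cnt^2})$, and $k+2l\le j$. Applying \eqref{eq:product} to the
summands in
$\varphi^n-\psi_0^n=(\varphi-\psi_0)\sum_{k<n}\varphi^k\psi_0^{n-1-k}$, we get
\[
    |(\varphi^n-\psi_0^n)^{(j)}(t)|\le Cn^{1+(j-m)/2}e^{-cnt^2},\qquad j\le m.
\]
Now integrate by parts $j$ times in the Fourier coefficients, with $j=0,3$ for
$\varphi^n$, with $j=2m$ for $\psi_0^n$, and with $j=0,m$ for their difference.
There are no boundary terms, and we obtain
\begin{gather}
    \pr(S_n=z)\le Cn\rho(n,z)^{-3}\le Cn^{-1/2},\label{eq:local}\\
    z^{2m}|g_n(z)|\le Cn^m,\qquad
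    |\pr(S_n=z)-g_n(z)|\le CnW(n,z).\label{eq:g}
\end{gather}
By \eqref{eq:local}, the second claim of the lemma follows from the first.
By \eqref{eq:g}, for the first claim it suffices to show that
$g_n(z)/n-[s^n]F_z=O(W(n,z))$.

\emph{Step 2: the case $z>\eps n$.} Here $\rho(n,z)\le Cz$, and both terms are
$O(W(n,z))$. Indeed, $|g_n(z)|\le Cz^{-m}$ by \eqref{eq:g}. Cauchy's estimate on
the circle $|s|=1-\eta^2$ and \eqref{eq:alphabound} give
\[
    |[s^n]F_z|\le(1-\eta^2)^{-z/\eps}e^{-\kappa\eta z/5}\le e^{-cz}
\]
for a small fixed $\eta>0$. The last bound also settles the case $n=0$.

\emph{Step 3: the case $z\le\eps n$.} For small $\eps$, the error in
\eqref{eq:contour} for $F=F_z$ is $O(e^{-cn})$. So are the boundary terms when
we integrate by parts. Since $F_z'=-\theta'e^{-z\theta}$ for all $z\ge0$,
\[
    n[s^n]F_z
    =\frac1{2\pi i}\int_I\frac{\theta'(\lambda)e^{-z\theta(\lambda)}}{(1-\lambda^2)^n}
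     \,d\lambda+O(e^{-cn})
    =\frac1{2\pi}\int_{t_-}^{t_+}\psi(t)^ne^{-izt}\,dt+O(e^{-cn}),
\]
where $t_\pm=-i\theta(\pm i\delta)=\pm\kappa\delta+O(\delta^2)$. On the segments
joining $t_\pm$ to $\pm\kappa\delta$ we have $\psi=1-\delta^2+O(\delta^3)$ and
$|e^{-izt}|\le e^{\eps n}$. We may therefore integrate over
$[-\kappa\delta,\kappa\delta]$ instead, and $n[s^n]F_z=g_n(z)+O(e^{-cn})$.
This finishes the proof, because $e^{-cn}=O(W(n,z))$ for $z\le\eps n$.
\end{proof}

\begin{proposition}\label{prop:factors}
There are series $H_\pm(s,w)=\sum_{k,z\ge0}h_\pm(k,z)s^kw^z$ with real
coefficients satisfying $|h_\pm|\le CW$ such that
\[
    G_+=\frac{\alpha_+H_+}{1-\alpha_+w},\qquad G_-=\frac{H_-}{1-\alpha_-w}.
\]
The numbers $\gamma_\pm:=H_\pm(1,1)$ satisfy $\gamma_+\gamma_-=\kappa^2$, and
\begin{equation}\label{eq:V}
    \sum_{k\ge0}\sum_{z<x}(x-z)h_-(k,z)=\gamma_-V(x),\qquad
    \sum_{k\ge0}\sum_{z<x}(x-z)h_+(k,z)=\gamma_+V^*(x).
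\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:SB} and the definition of $d$, the factorisations hold with
\[
    H_+=\exp\sum_{n,z\ge0}d(n,z)s^nw^z,\qquad
    H_-=\exp\sum_{n\ge0,\,z\ge1}d(n,-z)s^nw^z.
\]
Let $*$ denote convolution on $\{0,1,\ldots\}^2$. At least one of $\rho(k,z')$
and $\rho(n-k,z-z')$ is not less than $\rho(n,z)/2$. By symmetry and
\eqref{eq:W1},
\[
    (W*W)(n,z)\le\frac{2^{m+1}}{\rho(n,z)^m}
    \sum_{k=0}^n\frac{\sum_{z'}W(k,z')}{\sqrt{n-k+1}}\le CW(n,z).
\]
Lemma~\ref{lem:kemperman} now yields $|h_\pm|\le C\sum_{j\ge0}C^jW/j!\le CW$.

By \eqref{eq:SB}, $G_+(s,1)G_-(s,1)=\lambda^{-2}$. Since
$1-\alpha_\pm\sim\kappa\lambda$, letting $s\uparrow1$ gives
$\gamma_+\gamma_-=\kappa^2$.

Let $\chi:=-S_{\tau_1}$ be the first strict descending ladder height. By the
duality lemma \cite[Section~XII.2]{Feller}, $G_-(1,w)=1/(1-\E w^\chi)$ for
$0\le w<1$. Comparing with $G_-(1,w)=H_-(1,w)/(1-w)$, we see that
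$\E\chi=1/\gamma_-$. The first sum in \eqref{eq:V} is the coefficient of
$w^{x-1}$ in $H_-(1,w)/(1-w)^2=G_-(1,w)/(1-w)$. This is the expected number of
ladder steps needed to descend by at least $x$, which equals $V(x)/\E\chi$ by
Wald's identity. The same argument with weak ascending ladder heights gives the
second equality.
\end{proof}

\section{An integral formula for the local probabilities}\label{sec:integral}

Given the stated bounds on the coefficients, all three theorems are trivial for
bounded $n$. We therefore assume from now on that $n$ is large. Put
\[
    e_x^\pm(\lambda):=\alpha_\pm(-\lambda)^x-\alpha_\pm(\lambda)^x,\qquad
    a(\lambda):=\frac{\lambda}{(1-\lambda^2)\,e_1^-(\lambda)}.
\]
The function $a$ is even and analytic for $|\lambda|<3\delta$, and
$a(0)=1/(2\kappa)$. For a continuous function $F$ on $I$ we define
\[
    \la F\ra:=\frac1{2\pi i}\int_I\frac{F(\lambda)a(\lambda)}{(1-\lambda^2)^n}\,d\lambda,
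    \qquad
    \|F\|:=\max_{\lambda\in I}|F(\lambda)|e^{-n|\lambda|^2/8}.
\]
Both quantities depend on $n$, and neither changes when $F(\lambda)$ is replaced
by $F(-\lambda)$. Since $(1-\lambda^2)^{-n}\le e^{-n|\lambda|^2/2}$ on $I$,
\begin{equation}\label{eq:norm}
    |\la F\widetilde F\ra|\le Cn^{-1/2}\|F\|\,\|\widetilde F\|,\qquad
    \|\lambda^j\|\le C_jn^{-j/2}.
\end{equation}
The role of the sines is played by the odd functions
\[
    E_x^\pm(\lambda):=\sum_{k\le\eps n}\sum_{z<x}
    h_\pm(k,z)(1-\lambda^2)^k\,e^\pm_{x-z}(\lambda).
\]

\begin{proposition}\label{prop:integral}
Uniformly in $1\le x,y\le\eps n$,
\[
    p_n(x,y)=-\la E_x^-E_y^+\ra
    +O\left(\frac{\min(x,\sqrt n)\min(y,\sqrt n)}{n^{(r+4)/2}}\right).
\]
\end{proposition}

\begin{proof}
Consider the entire functions
$K_{x,y}:=\sum_{z=1}^{\min(x,y)}\alpha_-^{x-z}\alpha_+^{y-z+1}$.
Inserting Proposition~\ref{prop:factors} into \eqref{eq:minimum}, we get
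\begin{equation}\label{eq:convolution}
    p_n(x,y)=\sum_{k+l\le n}\ \sum_{z<x,\ z'<y}
    h_-(k,z)\,h_+(l,z')\,[s^{n-k-l}]K_{x-z,y-z'}.
\end{equation}

We first discard the terms with $l>\eps n$. The seminorm
$N(F):=\sum_{j\le n}|[s^j]F|$ is submultiplicative, and
Lemma~\ref{lem:kemperman} shows that, for $z\ge1$,
\[
    N(\alpha_\pm^z)\le Cz\sum_{j\le n}\rho(j,z)^{-3}\le C\min(1,n/z^2).
\]
For fixed $x'\le x$, the products $\alpha_-^j\alpha_+^{j'}$ occurring in
$K_{x',1},\ldots,K_{x',y}$ have distinct pairs of exponents. Hence
\[
    \sum_{y'\le y}N(K_{x',y'})
    \le\sum_{j=0}^xN(\alpha_-^j)\sum_{j'=0}^yN(\alpha_+^{j'})
    \le C\min(x,\sqrt n)\min(y,\sqrt n).
\]
By \eqref{eq:W1}, $|h_+(l,z')|\le Cn^{-(r+4)/2}$ for $l>\eps n$, and $h_-$ is
summable. So these terms are absorbed by the remainder. The terms with
$k>\eps n$ are treated symmetrically.

For the other terms we compute the odd part of $K_{x,y}$. Since
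$e_1^-=\alpha_+^{-1}-\alpha_-$, summing the geometric progression gives
\[
    e_1^-K_{x,y}=
    \begin{cases}
        \alpha_+^{y-x}-\alpha_-^x\alpha_+^y,& x\le y,\\
        \alpha_-^{x-y}-\alpha_-^x\alpha_+^y,& x\ge y.
    \end{cases}
\]
Recall that $e_1^-$ is odd and $\alpha_\pm(-\lambda)=1/\alpha_\mp(\lambda)$.
In both cases we find
\[
    K_{x,y}(\lambda)-K_{x,y}(-\lambda)
    =\frac{\alpha_+^{y-x}+\alpha_-^{x-y}-\alpha_-^x\alpha_+^y
           -\alpha_+^{-x}\alpha_-^{-y}}{e_1^-}
    =-\frac{e_x^-e_y^+}{e_1^-}.
\]
Only the odd part of $F$ contributes to the integral in \eqref{eq:contour}.
If $k,l,x',y'\le\eps n$, then $n-k-l\ge n/2$ and $|K_{x',y'}|\le Ce^{C\eps n}$
for $|\lambda|\le2$. For small $\eps$ we conclude that
\[
    [s^{n-k-l}]K_{x',y'}=-\la(1-\lambda^2)^{k+l}e_{x'}^-e_{y'}^+\ra+O(e^{-cn}).
\]
Substituting this into \eqref{eq:convolution} completes the proof.
\end{proof}

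The next lemma gives the two approximations of a single factor.

\begin{lemma}\label{lem:sines}
There are real numbers $V_j^\pm(x)$, for odd $j\le r+1$, and real polynomials
$b_\pm$, all independent of $n$, such that the functions
\[
    A_x^\pm(\lambda):=\sum_jV_j^\pm(x)\lambda^j,\qquad
    D_x^\pm(\lambda):=b_\pm(-\lambda)\alpha_\pm(-\lambda)^x
                      -b_\pm(\lambda)\alpha_\pm(\lambda)^x
\]
satisfy, for $1\le x\le\eps n$,
\begin{gather}
    \|E_x^\pm-A_x^\pm\|\le C(x/\sqrt n)^{r+2}\log n,\label{eq:near}\\
    \|E_x^\pm-D_x^\pm\|\le C\min(x,\sqrt n)^{-r-1}\log n,\label{eq:far}\\
    \|E_x^\pm\|\le C\min(1,x/\sqrt n),\qquad\|D_x^\pm\|\le C.\label{eq:size}
\end{gather}
Moreover, $|V_j^\pm(x)|\le Cx^j$ for all $x\ge1$, and
\begin{equation}\label{eq:leading}
    V_1^-=2\kappa\gamma_-V,\qquad V_1^+=2\kappa\gamma_+V^*,\qquad
    b_\pm(0)=\gamma_\pm.
\end{equation}
\end{lemma}

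\begin{proof}
We omit the signs $\pm$. For $k\ge0$ and $z\in\Z$ let
\[
    f_{k,z}(\lambda):=(1-\lambda^2)^k\alpha(\lambda)^z=\sum_{j\ge0}c_j(k,z)\lambda^j.
\]
For $|\mu|\le1$ we have
$\log|f_{k,z}(\mu)|\le\kappa|z\Re\mu|+C(k+|z|)|\mu|^2$. On the disc of radius
$\delta/\rho(k,z)$ around a point $\lambda\in I$, this is at most
$C+C(k+|z|)|\lambda|^2$. Cauchy's estimates on these discs give
$|c_j(k,z)|\le C_j\rho(k,z)^j$ for all $k,z$. Together with Taylor's formula
they also give, for $k,|z|\le\eps n$ and $0\le J\le r+2$,
\begin{equation}\label{eq:taylor}
    \Bigl|f_{k,z}(\lambda)-\sum_{j<J}c_j(k,z)\lambda^j\Bigr|
    \le C\rho(k,z)^J|\lambda|^Je^{n|\lambda|^2/20},\qquad\lambda\in I.
\end{equation}
Now $E_x(\lambda)=\Sigma(-\lambda)-\Sigma(\lambda)$, where
\begin{equation}\label{eq:twoforms}
    \Sigma=\sum_{k\le\eps n}\sum_{z<x}h(k,z)f_{k,x-z}
          =\alpha^x\sum_{k\le\eps n}\sum_{z<x}h(k,z)f_{k,-z}.
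\end{equation}
We apply \eqref{eq:taylor} to each of these two expressions.

\emph{The first expression.} For odd $j\le r+1$ put
\[
    V_j(x):=-2\sum_{k\ge0}\sum_{z<x}h(k,z)c_j(k,x-z).
\]
For $0\le z<x$ we have $\rho(k,x-z)^j\le C(x^j+k^{j/2})$. Furthermore, $h$ is
summable and $\sum_{z<x}|h(k,z)|\le Cx(k+1)^{-(r+4)/2}$. Therefore
\[
    \sum_k\sum_{z<x}|h(k,z)|\,\rho(k,x-z)^j\le Cx^j+Cx\sum_k(k+1)^{(j-r-4)/2}.
\]
For $1\le j\le r+1$ this is at most $Cx^j$, which bounds $V_j$. For $j=r+2$ and
$k$ restricted to $k\le\eps n$, it is at most $Cx^{r+2}\log n$. So the remainders
in \eqref{eq:taylor} with $J=r+2$ contribute no more than the right-hand side of
\eqref{eq:near}. The even powers of $\lambda$ cancel in $E_x$, and the part of
$V_j(x)\lambda^j$ coming from $k>\eps n$ has norm at most
\[
    Cn^{-j/2}\cdot x(x^j+n^{j/2})\,n^{-(r+2)/2}\le C(x/\sqrt n)^{r+2}.
\]
This proves \eqref{eq:near}. Taking $J=0$ and $J=1$ instead, we get the bound
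on $\|E_x\|$.

\emph{The second expression.} Put
\[
    b(\lambda):=\sum_{j=0}^r\lambda^j\sum_{k,z\ge0}h(k,z)c_j(k,-z).
\]
Summing \eqref{eq:W2} over dyadic scales gives
\[
    \sum_{\rho\ge R}W\rho^j\le CR^{j-r-1}\quad(j\le r),\qquad
    \sum_{\rho\le n}W\rho^{r+1}\le C\log n.
\]
In particular, $b$ is well defined. By \eqref{eq:taylor},
$|\alpha^x|\le Ce^{n|\lambda|^2/20}$ on $I$, so $\|D_x\|\le C$. Now use
\eqref{eq:taylor} with $J=r+1$. Since $1/20+1/20<1/8$, the remainders contribute
at most $Cn^{-(r+1)/2}\log n$ to $\|\Sigma-b\alpha^x\|$. The pairs $(k,z)$ which
occur in $b$ but not in \eqref{eq:twoforms} have $\rho(k,z)\ge\sqrt\eps\,M$,
where $M=\min(x,\sqrt n)$. They contribute at most
$C\sum_{j\le r}n^{-j/2}M^{j-r-1}\le CM^{-r-1}$. This proves \eqref{eq:far}.

Finally, \eqref{eq:leading} follows from $c_0=1$, $c_1(k,z)=-\kappa z$ and
\eqref{eq:V}.
\end{proof}

After these approximations only explicit integrals are left, and Laplace's
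method evaluates them. We denote by
$\mathrm{He}_l(t)=e^{t^2/2}(-d/dt)^le^{-t^2/2}$ the Hermite polynomials.

\begin{lemma}\label{lem:laplace}
Fix a real polynomial $f$ and integers $0\le j<J$. There are real polynomials
$Q_\nu$ such that, uniformly in integers $x,y$ with $xy\ge0$ and
$|x|,|y|\le\eps n$,
\[
    \la\lambda^jf\alpha_-^x\alpha_+^y\ra
    =e^{-(u+v)^2/2}\sum_{\nu=j+1}^{J}\frac{Q_\nu(u,v)}{n^{\nu/2}}
    +O(n^{-(J+1)/2}),
\]
where $u=x/(\sigma\sqrt n)$ and $v=y/(\sigma\sqrt n)$. The total degree of every
monomial in $Q_\nu$ is at most $3\nu-2j-3$ and is congruent to $\nu+1$ modulo
$2$. Also,
\begin{equation}\label{eq:Qfirst}
    Q_{j+1}(u,v)=\frac{f(0)}{4\kappa\sqrt\pi}\,2^{-j/2}\,\mathrm{He}_j(u+v).
\end{equation}
\end{lemma}

\begin{proof}
Write $\log\alpha_\pm=-\kappa\lambda+\lambda^2\omega_\pm(\lambda)$ and
$-\log(1-\lambda^2)=\lambda^2+\lambda^4\omega(\lambda)$. The substitution
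$\lambda=\zeta/\sqrt n$ gives
\[
    \la\lambda^jf\alpha_-^x\alpha_+^y\ra
    =\frac{n^{-(j+1)/2}}{2\pi i}\int_{-i\delta\sqrt n}^{i\delta\sqrt n}
    \zeta^je^{\zeta^2-\sqrt2(u+v)\zeta}\,\Psi(n^{-1/2})\,d\zeta,
\]
where
\[
    \Psi(\eta):=f(\eta\zeta)a(\eta\zeta)
    \exp\bigl\{\sigma\eta\zeta^2\bigl(u\,\omega_-(\eta\zeta)+v\,\omega_+(\eta\zeta)\bigr)
    +\eta^2\zeta^4\omega(\eta\zeta)\bigr\}.
\]
Let $0\le\eta\le n^{-1/2}$ and $|\zeta|\le2\delta\sqrt n$. The expression in
braces has modulus at most $C(\eps+\delta^2)|\zeta|^2\le|\zeta|^2/2$. For $k\ge1$,
its $k$th derivative in $\eta$ is $O((|u|+|v|+|\zeta|)^{k+2})$, and at $\eta=0$
it is a homogeneous polynomial in $u,v,\zeta$ of degree $k+2\le3k$. It follows
that
\[
    |\Psi^{(k)}(\eta)|\le C_k(1+|u|+|v|+|\zeta|)^{3k}e^{|\zeta|^2/2},\qquad k\ge0,
\]
and that $\Psi^{(k)}(0)$ is a real polynomial in $u,v,\zeta$ whose monomials have
degree at most $3k$ and congruent to $k$ modulo $2$.

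Shift the contour to $\Re\zeta=1$ if $x,y\ge0$, and to $\Re\zeta=-1$ otherwise.
The two horizontal pieces contribute $O(e^{-cn})$. On the new line,
\[
    \bigl|e^{\zeta^2-\sqrt2(u+v)\zeta}\bigr|=e^{2-|\zeta|^2-\sqrt2(|u|+|v|)},
\]
which absorbs $e^{|\zeta|^2/2}$ times any polynomial in $u,v,\zeta$. Thus, with a
uniform error $O(n^{-(J+1)/2})$, we may replace $\Psi(n^{-1/2})$ by
$\sum_{k<J-j}\Psi^{(k)}(0)n^{-k/2}/k!$ and then integrate over the whole line.
All assertions now follow, with $\nu=j+k+1$, from $\Psi(0)=f(0)/(2\kappa)$ and
the Gaussian integral
\[
    \frac1{2\pi i}\int_{\Re\zeta=\pm1}\zeta^le^{\zeta^2-\sqrt2t\zeta}\,d\zeta
    =\frac{2^{-l/2}}{2\sqrt\pi}\,\mathrm{He}_l(t)\,e^{-t^2/2}.\qedhere
\]
\end{proof}

For endpoints larger than $\eps n$ a crude bound will suffice. Doob's maximal
inequality and the Marcinkiewicz--Zygmund bound $\E|S_n|^m\le Cn^{m/2}$
(see \cite{CT}) imply
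\begin{equation}\label{eq:doob}
    \pr\Bigl(\max_{k\le n}|S_k|\ge\eps n/4\Bigr)\le Cn^{-(r+3)/2}.
\end{equation}

\section{Proof of Theorem \ref{thm:1}}\label{sec:p1}

Put $\Delta:=xy(x+y)^{r+1}n^{-(r+4)/2}\log n$, and let first $x,y\le\sqrt n$.
Then $\|A_x^-\|\le Cx/\sqrt n$. We write
\[
    E_x^-E_y^+-A_x^-A_y^+=(E_x^--A_x^-)E_y^++A_x^-(E_y^+-A_y^+).
\]
Proposition~\ref{prop:integral}, \eqref{eq:norm}, \eqref{eq:near} and
\eqref{eq:size} give
\[
    p_n(x,y)=-\sum_{k,l}V_k^-(x)V_l^+(y)\la\lambda^{k+l}\ra+O(\Delta),
\]
with odd $k,l\le r+1$. Since $|V_k^-(x)V_l^+(y)|\le Cxy(x+y)^{k+l-2}$, the terms
with $k+l\ge r+3$ are $O(\Delta)$ by \eqref{eq:norm}. To the other terms we apply
Lemma~\ref{lem:laplace} with $f=1$, with both exponents equal to zero, and with
$J=r+3$. By parity, $Q_\nu(0,0)=0$ for even $\nu$, so
\[
    \la\lambda^{k+l}\ra=\sum_{k+l\le2j\le r+2}\frac{\beta_{k+l,j}}{n^{j+1/2}}
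    +O(n^{-(r+4)/2})
\]
with some constants $\beta_{k+l,j}$. This proves the expansion with
\[
    U_j(x,y):=-\sum_{k+l\le2j}\beta_{k+l,j}V_k^-(x)V_l^+(y).
\]
These functions satisfy the required bound for all $x,y\ge1$. By
\eqref{eq:Qfirst}, $\beta_{2,1}=-1/(8\kappa\sqrt\pi)$. Together with
\eqref{eq:leading} and $\gamma_+\gamma_-=\kappa^2$, this gives
$U_1(x,y)=\kappa^3V(x)V^*(y)/(2\sqrt\pi)$, which is the stated value.

If $\max(x,y)>\sqrt n$, then every term $U_j(x,y)n^{-j-1/2}$ is $O(\Delta)$, and
so is $p_n(x,y)$. Indeed, for $x,y\le\eps n$, Proposition~\ref{prop:integral} and
\eqref{eq:size} show that $p_n(x,y)\le Cxyn^{-3/2}\le C\Delta$. For
$\max(x,y)>\eps n$ we have $\Delta\ge c$. \qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:p2}

Put $\Delta:=x^{r+2}n^{-1}\min(\sqrt n,y)^{-r-1}\log n$, and note that
$\Delta\ge x^{r+2}n^{-(r+3)/2}$. Let first $x\le\sqrt n$ and $y\le\eps n$. We argue
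as in the previous section, but replace $E_y^+$ by $D_y^+$ with the help of
\eqref{eq:far}. Since $A_x^-$ is odd, the two terms of $D_y^+$ contribute
equally, and
\[
    p_n(x,y)=-\la A_x^-D_y^+\ra+O(\Delta)
    =2\sum_jV_j^-(x)\la\lambda^jb_+\alpha_+^y\ra+O(\Delta).
\]
Apply Lemma~\ref{lem:laplace} with $f=b_+$, exponents $(0,y)$ and $J=r+2$, and
denote the resulting polynomials by $Q_\nu^{(j)}$. We obtain the expansion with
\[
    P_\nu(t,x):=2\sum_{j\text{ odd},\ j<\nu}V_j^-(x)\,Q_\nu^{(j)}(0,t).
\]
Here $1\le j\le\nu-1$, so $3\nu-2j-3\le3\nu-5$ and $|V_j^-(x)|\le Cx^{\nu-1}$. The
claims on the degree, parity and size of $P_\nu$ follow for all $x\ge1$. By
\eqref{eq:leading} and \eqref{eq:Qfirst},
\[
    P_2(t,x)=4\kappa\gamma_-V(x)\cdot\frac{\gamma_+t}{4\kappa\sqrt{2\pi}}
    =\frac{2V(x)}{\sigma^2\sqrt{2\pi}}\,t.
\]

In the remaining cases, both $p_n(x,y)$ and the terms of the expansion are
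$O(\Delta)$. For $x>\sqrt n$ this follows from \eqref{eq:local} and the bound on
$P_\nu$. For $x\le\sqrt n$ and $y>\eps n$ the terms are exponentially small, and
$p_n(x,y)$ is bounded by \eqref{eq:doob}. \qed

\section{Proof of Theorem \ref{thm:3}}\label{sec:p3}

Put $\Delta:=n^{-1/2}\min(\sqrt n,x,y)^{-r-1}\log n$, so that
$\Delta\ge n^{-(r+2)/2}\log n$. Let first $x,y\le\eps n$. We apply \eqref{eq:far}
and \eqref{eq:size} to both factors in Proposition~\ref{prop:integral}. Since
$D_x^-$ is odd and $\alpha_-(-\lambda)=1/\alpha_+(\lambda)$,
\begin{align*}
    p_n(x,y)&=-\la D_x^-D_y^+\ra+O(\Delta)=2\la D_x^-b_+\alpha_+^y\ra+O(\Delta)\\
    &=\la2b_-(-\lambda)b_+(\lambda)\,\alpha_+^{y-x}\ra
     -\la2b_-(\lambda)b_+(\lambda)\,\alpha_-^x\alpha_+^y\ra+O(\Delta).
\end{align*}
Lemma~\ref{lem:laplace} with $j=0$, $J=r+1$ and the exponents $(0,y-x)$ and
$(x,y)$ turns these two integrals into the two sums of the theorem. In both
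cases $f(0)=2\gamma_-\gamma_+=2\kappa^2$, so \eqref{eq:Qfirst} gives
$q_1=B_1=\kappa/(2\sqrt\pi)=1/(\sigma\sqrt{2\pi})$.

Now let $\max(x,y)\ge\eps n/2$. Then the part of the expansion containing the
$B_\nu$ is exponentially small. A path from $x$ to $y$ which visits $(-\infty,0]$
has $\max_{k\le n}|S_k|\ge\eps n/4$, so \eqref{eq:doob} yields
\begin{equation}\label{eq:free}
    p_n(x,y)=\pr(S_n=y-x)+O(n^{-(r+3)/2}).
\end{equation}
It is therefore enough to check that, uniformly in $z\in\Z$,
\[
    \pr(S_n=z)=e^{-\frac{z^2}{2\sigma^2n}}
    \sum_{\nu=1}^{r+1}\frac{q_\nu\bigl(\frac{z}{\sigma\sqrt n}\bigr)}{n^{\nu/2}}
    +O\bigl(n^{-(r+2)/2}\log n\bigr).
\]
For $|z|\le\eps n/4$, this follows from \eqref{eq:free} and the case already
proved, applied to $x=\lceil\eps n/2\rceil$ and $y=x+z$. For $|z|>\eps n/4$, the
main term is exponentially small and the probability is bounded by
\eqref{eq:doob}. The theorem is proved. The last display also identifies the
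$q_\nu$ as the polynomials of the local Edgeworth expansion. \qed

\section*{Statement on the use of generative AI}
The proofs and the text of this paper were produced by an AI system.

\end{document}
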